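\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\title[Non-unique tangent cones for minimizing interfaces]{Non-uniqueness of tangent cones for least-energy configurations of countably many immiscible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

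\begin{document}

\begin{abstract}
We consider partitions of a domain of $\R^N$ which minimize the weighted area
\[
\tfrac12\sum_{p\ne q}\sigma(p,q)\,\Hh^{N-1}(\partial^*E_p\cap\partial^*E_q),
\]
where the surface tensions $\sigma(p,q)$ are constants satisfying the triangle inequality. We prove that the tangent cone of a minimizer at an interior point need not be unique. The example lives in a Euclidean ball of $\R^3$ and has polyhedral boundary data. It involves countably many fluids, with tensions bounded above and bounded away from zero. The dimension is the lowest possible. The proof rests on density bounds which are uniform in a large parameter, obtained by blow-up and Liouville-type theorems, and on a degree argument.
\end{abstract}

\maketitle

\section{Introduction}

Whether a surface of least area has a unique tangent cone at each singular point is one of the oldest questions of geometric measure theory, see \cite[\S 6.5]{All} and \cite{DL}. A classical setting for it is that of immiscible fluids \cite{AB,W96}. Let $X$ be a finite or countable set, and let $\sigma$ be a metric on $X$ with
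\begin{equation}\label{bounds}
1\le \sigma(p,q)\le \Lambda\qquad\text{for }p\neq q .
\end{equation}
A \emph{configuration} in an open set $U\subset\R^N$ is a map $u:U\to X$ whose level sets form locally a Caccioppoli partition \cite[\S 4.4]{AFP}. If $J_u$ is its jump set and $u^\pm$ are its traces, its energy is the measure
\begin{equation}\label{energy}
\mu_u=\sigma(u^+,u^-)\,\Hh^{N-1}\llcorner J_u .
\end{equation}
We call $u$ a \emph{minimizer} if $\mu_u(K)\le\mu_v(K)$ whenever $v=u$ outside a compact set $K\subset U$.

The \emph{interface} $\Sigma_u=\spt\mu_u$ of a minimizer carries a stationary rectifiable varifold with density at least one. By the monotonicity formula, for $x\in\Sigma_u$ the sets $(\Sigma_u-x)/r$ converge along subsequences $r\to0$, locally in the Hausdorff sense, to the supports of the tangent cones at $x$ \cite{All,Sim}. Two questions arise:
\begin{itemize}
\item[(i)] is the limit independent of the subsequence?
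\item[(ii)] if it is not, in which dimension does uniqueness first fail?
\end{itemize}
We answer both.

\subsection{Review of known results}

For curves, stationarity and the lower bound on the density are enough.

\begin{thA}[Allard and Almgren \cite{AA}]
A stationary one-dimensional varifold with density bounded away from zero has a unique tangent cone at every point.
\end{thA}

For two-dimensional minimizers the classical answers are also positive. Uniqueness was proved by Taylor for flat chains modulo $3$ and for soap films in $\R^3$ \cite{T73,T76}, and by White for integral currents in any codimension \cite{W83}. The singularities of finitely many fluids in $\R^3$ are treated in \cite{W86}. We shall use the following part of Taylor's work. A \emph{$Y$-partition} consists of three wedges of opening $2\pi/3$ with a common edge.

\begin{thB}[Taylor \cite{T73,T76}; see also \cite{LM}]
For three fluids in $\R^3$ with equal tensions, the non-constant $0$-homogeneous minimizers are exactly the pairs of half-spaces and the $Y$-partitions.
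\end{thB}

In higher dimension uniqueness is known under assumptions on one of the cones. This is the case if it has multiplicity one and an isolated singularity \cite{S83}, and for certain cylinders, see for instance \cite{Sz}.

Counterexamples are known in neighbouring settings. Hutchinson and Meier \cite{HM} gave one which is not stationary, and Kiselman \cite{Kis} gave a closed positive current which is not rectifiable. White \cite{W92} constructed harmonic maps with non-unique tangent maps, into a smooth non-analytic target. For rectifiable objects we have the following.

\begin{thC}[Kol\'a\v r \cite{Kol}]
There is a stationary rectifiable $2$-varifold in $\R^4$ with more than one tangent cone at a point.
\end{thC}

This varifold is made of sheets which branch indefinitely. Its density is not bounded away from zero, and no minimizing property is claimed for it. To our knowledge, no minimizing example with density bounded away from zero has been given.

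\subsection{The problem under investigation}

Our main result is that minimality and \eqref{bounds} do not imply uniqueness.

\begin{theorem}\label{main}
There are a countable metric space $(X,\sigma)$ satisfying \eqref{bounds}, a minimizer $u:B_1\subset\R^3\to X$ and a point $x_0\in B_1$ at which $u$ has two tangent cones with different supports.
\end{theorem}

By slicing, a minimizer remains a minimizer when extended as a constant in further variables. Together with Theorem A this gives:

\begin{corollary}
Tangent cones are unique for all minimizers of all energies \eqref{bounds}--\eqref{energy} in $\R^N$ if and only if $N\le2$.
\end{corollary}

The tensions and the boundary data are explicit. Let $\N=\{0,1,2,\dots\}$ and
\[
\overline\N=\N\cup\{\infty_0,\infty_1\},\qquad X=\overline\N\cup\{a_0,a_1,b_0,b_1\}.
\]
Each fluid has a \emph{type} $\tau$, which is $o$ on $\overline\N$, $a$ on $\{a_0,a_1\}$ and $b$ on $\{b_0,b_1\}$. It also has a \emph{parity} $s\in\{0,1\}$, which is the usual one on $\N$ and the subscript otherwise. Elements of $\overline\N$ are called \emph{labels}. Fix $M=40$ and put, for $n,m\in\N$,
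\[
\lambda(n,m)=\min\{|n-m|,M\},\qquad \lambda(n,\infty_i)=M,\qquad\lambda(\infty_0,\infty_1)=1 .
\]
Put $\lambda(p,q)=|s(p)-s(q)|$ if $p,q$ are not both labels. Given $W\ge200$, let $e(n)=2^{-n}/W$ on $\N$ and $e=0$ on the rest of $X$, and define
\begin{equation}\label{sigma}
\sigma(p,q)=W\,\mathbf 1_{\tau(p)\ne\tau(q)}+\lambda(p,q)+|e(p)-e(q)| .
\end{equation}
On $\overline\N$ the function $\lambda$ is a metric which lies between $|s(p)-s(q)|$ and $M$. Hence $W'\mathbf 1_{\tau(p)\neq\tau(q)}+\lambda$ is a metric on $X$ for every $W'\ge M$. So is $\sigma$, and \eqref{bounds} holds with $\Lambda=W+2$.

Let $u^0$ be the following configuration of $\R^3$. Its types form a $Y$-partition whose edge is the $x_3$-axis. Its parity is $0$ in $\{x_3>0\}$ and $1$ in $\{x_3<0\}$. Its only labels are $0$ and $1$. Theorem \ref{main} is contained in the next statement.

\begin{theorem}\label{precise}
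Let $W$ be sufficiently large, and let $u$ minimize $\mu_u(\overline B_1)$ among the configurations equal to $u^0$ outside $B_1$. Such a $u$ exists. There is a point $x_0\in\Sigma_u\cap\overline B_{1/5}$ for which the sets $(\Sigma_u-x_0)/r$ do not converge as $r\to0$.
\end{theorem}

\begin{remark}
Here is the picture behind \eqref{sigma}; it is not used in the proofs. Without the term $e$, a $Y$-cone crossed by any plane through its vertex is minimizing, and all these cones have the same energy. In general the plane cuts the wedge of type $o$ into two chambers, with labels $n$ and $n+1$. The term $e$ adds a small multiple of the perimeter of the first chamber. As one zooms in, the plane therefore turns until that chamber disappears. A chamber with label $n+2$ can then be created, and the process starts again.
\end{remark}

\begin{remark}
The proof is indirect and does not list the tangent cones at $x_0$. It needs infinitely many fluids and non-integer tensions. We make no claim about finitely many fluids or about area-minimizing integral currents.
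\end{remark}

\subsection{Structure of the paper}

Section \ref{s:basic} contains the basic estimates. In Section \ref{s:unif} we let $W\to\infty$ and prove density bounds, uniform in $W$ and in the scale, for the part of the energy due to $\lambda$. Section \ref{s:cones} shows that no conical minimizer with labels in $\N$ is close to a $Y$-cone crossed by a plane. In Section \ref{s:end} a degree argument shows that uniqueness of tangent cones would produce such a minimizer. The Liouville-type theorems are collected in an appendix.

\section{Basic properties of minimizers}\label{s:basic}

From now on $N=3$ and $\sigma$ is given by \eqref{sigma}. The constants $C,c>0$ do not depend on $W$. We write
\[
\mu_u=Wf_u+\ell_u+|De(u)| ,
\]
where $f_u$ is the area measure of the jump set of $\tau(u)$, and $\ell_u=\lambda(u^+,u^-)\Hh^2\llcorner J_u$. Note that $|De(u)|\le(f_u+\ell_u)/W$.

\begin{lemma}\label{lsc}
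Make $X$ compact by letting $2k+i\to\infty_i$ as $k\to\infty$. A sequence of configurations with $f+\ell$ locally bounded has a subsequence converging a.e.\ to a configuration. The measures $f$, $Mf+\ell$ and, for fixed $W$, $|De(u)|$ are lower semicontinuous along it. In particular the minimum in Theorem \ref{precise} is attained.
\end{lemma}

\begin{proof}
We argue as in \cite{Amb}. Let $d=M\mathbf 1_{\tau(p)\ne\tau(q)}+\lambda$. For $z\ne\infty_0,\infty_1$ the functions $\varphi_z=d(z,\cdot)$ are continuous on $X$, and $d(p,q)=\sup_z|\varphi_z(p)-\varphi_z(q)|$. Compactness in $BV$, applied to each $\varphi_z(u_j)$, gives a.e.\ convergence. The limit is a configuration, by lower semicontinuity of the perimeters of the sets $\{u_j=z\}$ and $\{s(u_j)=0\}$. The measure $Mf_u+\ell_u$ is the least upper bound of the measures $|D\varphi_z(u)|$, so it is lower semicontinuous. For $f$ and $|De(u)|$ this is clear.
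\end{proof}

Let $u$ be a minimizer. For $i\in\{o,a,b\}$ let $K_i$ be the support of $\mathbf 1_{\tau(u)=i}$, and let $\Omega_i$ be the complement of the other two supports. We write $\Omega=\Omega_o$. The points of $T=K_o\cap K_a\cap K_b$ are the \emph{triple points}. The next two lemmas are variants of the elimination theorems of \cite{W96,Leo}.

\begin{lemma}\label{trace}
Let $Z\subset\{\tau(u)=i\}$ be a set of finite perimeter, compactly contained in the domain. Let $S_i$ be the part of $\partial^*Z$ where the outer trace of $u$ has type $i$. Then
\begin{equation}\label{tr}
\Per(Z)\le4\Hh^2(S_i).
\end{equation}
Consequently $|\{\tau(u)=i\}\cap B_r(x)|\ge cr^3$ whenever $x\in K_i$ and $B_r(x)$ lies in the domain.
\end{lemma}

\begin{proof}
Define $S_k,S_l$ in the same way for the other two types, with $\Hh^2(S_k)\ge\Hh^2(S_l)$. Replace $u$ on $Z$ by one fluid of type $k$. Minimality gives
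\[
W\big(\Hh^2(S_k)+\Hh^2(S_l)\big)\le(M+1)\Hh^2(S_k)+(W+2)\big(\Hh^2(S_l)+\Hh^2(S_i)\big).
\]
Thus $\Hh^2(S_k)\le\frac32\Hh^2(S_i)$, which proves \eqref{tr}. Now take $Z=\{\tau(u)=i\}\cap B_t(x)$ and $m(t)=|Z|$. By \eqref{tr} and the isoperimetric inequality, $m^{2/3}\le Cm'$ for a.e.\ $t$. Integration gives the last assertion.
\end{proof}

Since $\Sigma_u$ has measure zero, the open set $\Omega_i$ coincides a.e.\ with $\{\tau(u)=i\}$, and $K_i=\overline{\Omega_i}$. We say that $u$ is \emph{quiet at $x$, with parity $i$}, if near $x$ it takes only the values $n,a_i,b_i$, for a single label $n$ of parity $i$.

\begin{lemma}\label{elim}
Let $u$ be a minimizer in $B_r(x)$. Then $\ell_u(B_r(x))+f_u(B_r(x))\le Cr^2$. Moreover there is $\eta>0$, independent of $W$, with the following property. Let $n$ be a label, $i=s(n)$ and $Z=\{u\notin\{n,a_i,b_i\}\}$. If $|Z\cap B_r(x)|\le\eta r^3$, then $|Z\cap B_{r/2}(x)|=0$.
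\end{lemma}

\begin{proof}
The bound on $f_u$ follows by filling a ball with one fluid. Let $Z_t=Z\cap B_t(x)$ and $m(t)=|Z_t|$. On $Z_t$ replace $u$ by the element of $\{n,a_i,b_i\}$ of the same type. This does not change $f$, so for a.e.\ $t$
\[
\ell_u(B_t(x))\le Mm'+W^{-1}\Per(Z_t\cap\Omega).
\]
The label jumps across $\partial^*Z\cap\Omega$. Hence \eqref{tr} gives $\Per(Z_t\cap\Omega)\le4(\ell_u(B_t(x))+m')$. It follows that $\ell_u(B_t(x))\le Cm'\le Ct^2$. Since $Z=(Z\cap\Omega)\cup\{s(u)\ne i\}$, we also get $m^{2/3}\le C\Per(Z_t)\le Cm'$, and we integrate.
\end{proof}

A \emph{conical minimizer} is a $0$-homogeneous minimizer in $\R^3$. The next lemma is the only place where uniqueness of the tangent cone enters. It prevents the labels from drifting to infinity under blow-up.

\begin{lemma}\label{unique}
Suppose that $(\Sigma_u-x)/r$ converges as $r\to0$. Then $u_r=u(x+r\,\cdot)$ converges to a conical minimizer $v$, in the sense that $|\{u_r\ne v\}\cap B_R|\to0$ for all $R$. Moreover $\ell_{u_r}\rightharpoonup\ell_v$.
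\end{lemma}

\begin{proof}
The limit set is the support of a tangent cone, hence a closed cone of measure zero. Let $D$ be a closed ball disjoint from it. For all small $r$ the map $u_r$ is constant on $D$. The constant does not depend on $r$, because $rD$ and $r'D$ overlap when $r'$ is close to $r$. This defines $v$, which is $0$-homogeneous.

Given a competitor for $v$, glue it to $u_r$ along a sphere on which $\Hh^2(\{u_r\ne v\})\to0$. The cost of the gluing tends to zero since $\sigma$ is bounded. Together with Lemma \ref{lsc}, this shows that $v$ is a minimizer and that $\mu_{u_r}\rightharpoonup\mu_v$. Each term of $\mu=(W-M)f+(Mf+\ell)+|De|$ is lower semicontinuous, so each term converges.
\end{proof}

The \emph{link} of a conical object is its trace on $\Sp$. The boundary of a perimeter minimizer in $\R^3$ is a smooth minimal surface. Where it is conical, its link therefore consists of disjoint arcs of great circles.

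\begin{lemma}\label{levels}
Suppose that in an open set a minimizer $u$ takes values in $\N$, and that $\lambda(u^+,u^-)<M$ a.e.\ on $J_u$. Then every set $E_k=\{u\ge k\}$ minimizes perimeter there. If $u$ is conical, the link of $\Sigma_u$ there consists of disjoint arcs of great circles.
\end{lemma}

\begin{proof}
With $\gamma_k=1+e(k-1)-e(k)$, the energy of an $\N$-valued configuration is at most $\sum_k\gamma_k\Per(E_k)$, and equality holds for $u$. Suppose that $E_k$ is not minimizing. By submodularity of perimeter it has a better competitor $F$ which contains it or is contained in it. In the first case choose $F$ of least perimeter among competitors containing $E_k$. Then $\Per(E_l\cup F)\le\Per(E_l)$ for $l\le k$. Replacing these $E_l$ by $E_l\cup F$ lowers the energy, a contradiction. The second case is symmetric. Finally, boundaries of nested sets cannot cross, so their arcs are disjoint or equal.
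\end{proof}

\section{Proof of the uniform density bounds}\label{s:unif}

The monotonicity formula for $\mu_u$ controls $\ell_u$ only up to errors of the size of $Wf_u$. We obtain sharp bounds on $\ell_u$ from a limit problem.

\subsection{The limit problem}

Let $\Omega_*$ be an open half-space or an open wedge of opening $2\pi/3$. Let $I$ be a countable disjoint union of intervals of $\Z$, each with at least two points and with alternating parities. Put $\lambda(n,m)=\min\{|n-m|,M\}$ within an interval, and $\lambda=M$ between different intervals.

A \emph{reduced configuration} $w=(s,n)$ consists of a function $s\in BV_{\rm loc}(\R^3;\{0,1\})$ and a Caccioppoli partition $n:\Omega_*\to I$ whose parity is $s$. Its energy is the locally finite measure
\[
\ell_w=\lambda(n^+,n^-)\,\Hh^2\llcorner(J_n\cap\Omega_*)+|Ds|\llcorner(\R^3\setminus\Omega_*).
\]
\emph{Reduced minimizers} are defined with $\Omega_*$ fixed. We call $w$ \emph{planar} if $\ell_w$ is the area measure of a plane. For both kinds of configurations we set
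\[
\Theta(x,r)=\frac{\ell(\overline B_r(x))}{\pi r^2}.
\]

\begin{lemma}\label{compact}
Let $u_j$ be minimizers with parameters $W_j\to\infty$, in open sets exhausting $\R^3$. Up to a subsequence the following hold.
\begin{enumerate}
\item $\tau(u_j)$ converges in $L^1_{\rm loc}$ to a constant, a pair of half-spaces or a $Y$-partition. The sets $K_i$ converge locally in the Hausdorff sense. In the third case every point of the edge is a limit of triple points.
\item If the limit $\Omega_*$ of $\Omega$ is a half-space or a wedge, then $u_j$ converges in measure, after renaming the labels, to a reduced minimizer $w$. Moreover $\ell_{u_j}\rightharpoonup\ell_w$.
\end{enumerate}
The same holds in a fixed ball, if the types are known to converge to a $Y$-partition.
\end{lemma}

\begin{proof}
(1) Inside a ball, replace $u_j$ by a configuration with one fluid of each type. After division by $W_j$, the terms other than $f$ tend to zero. So the limit is a minimizer for three fluids with equal tensions, and Lemma \ref{Y} applies. Hausdorff convergence follows from Lemma \ref{trace}.

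Let $\omega_o,\omega_a,\omega_b\in\R^2$ be unit vectors with sum zero, and put
\begin{equation}\label{g}
g_j(x)=\sum_i\dist(x,K_i)\,\omega_i .
\end{equation}
One of the three distances is always zero, so the zeros of $g_j$ are the triple points. The limit of $g_j$ has degree $\pm1$ on small circles around the edge. Hence $g_j$ vanishes in the discs which they bound.

(2) By \eqref{tr} and Lemma \ref{elim}, the level sets of $u_j$ have locally bounded total perimeter. By \cite[Theorem 4.19]{AFP} there are countably many sequences $(n_j)$ of labels such that the sets $\{u_j=n_j\}$ converge to a Caccioppoli partition of $\Omega_*$. After a diagonal extraction, the parities and the mutual $\lambda$-distances of these sequences are eventually constant. We also adjoin, repeatedly, the sequences at $\lambda$-distance one from those already present. This defines $I$ and $w$. Any weak limit of $\ell_{u_j}$ is at least $|Ds|$ everywhere and at least $\ell_w$ in $\Omega_*$, hence at least $\ell_w$.

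Let $w'$ be a competitor for $w$ in $B_R$. At an arbitrarily small cost in energy and in measure, we may assume that it uses finitely many labels in $B_{2R}$. By (1) there are $\xi_j\to0$ with $(\Omega\cap B_{2R})+\xi_j\subset\Omega_*$. Define $u_j'$ to have the types of $u_j$, and the parity and labels of $w'(\cdot+\xi_j)$. Forgetting labels outside $\Omega$ does not increase $\ell$, so $\ell_{u'_j}$ is bounded by a translate of $\ell_{w'}$. Glue $u_j'$ to $u_j$ along a sphere on which they differ on a set of small area. The two configurations have the same $f$, and their $e$-terms tend to zero. Letting $j\to\infty$ proves that $w$ is minimizing. The choice $w'=w$ proves the convergence of the measures.
\end{proof}

The same proof gives compactness for reduced minimizers, in particular for their blow-downs.

Suppose that in $B_R(x)$ the set $\Omega_*$ coincides with a cone with vertex $x$. Radial inner variations then preserve $\Omega_*$, and the usual proof of the monotonicity formula \cite[\S17]{Sim} applies to a reduced minimizer. Thus $\Theta(x,\cdot)$ is non-decreasing on $(0,R)$, and it is constant only if $w$ is conical. Comparing a ball with a ball twice as large, centred at a nearest point of the edge or of $\partial\Omega_*$, we obtain
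\begin{equation}\label{four}
\sup_{x\in\partial\Omega_*,\,r>0}\Theta\le4\sup_{x\in\text{edge},\,r>0}\Theta,\qquad
\sup_{x\in\Omega_*,\,r>0}\Theta\le4\sup_{x\in\partial\Omega_*,\,r>0}\Theta .
\end{equation}
The first inequality concerns only the wedge.

\subsection{Blow-up analysis}

\begin{proposition}\label{unif}
Let $u_j$ be minimizers in $B_1$ with $W_j\to\infty$. Suppose that $\tau(u_j)$ converges to a $Y$-partition and that $\ell_{u_j}$ converges to the area measure of a plane. Then:
\begin{enumerate}
\item $\Theta(x,r)\le1+o(1)$, uniformly over triple points $x\in B_{1/2}$ and $r\le1/10$;
\item for large $j$ we have $\lambda(u_j^+,u_j^-)<M$ a.e.\ on $J_{u_j}\cap\Omega\cap B_{1/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{cones} there are numbers $\theta\in(1,2)$, arbitrarily close to $1$, which are not densities of conical reduced minimizers for the wedge. Fix one. Suppose that $\Theta(x_j,r_j)\ge\theta$ at triple points $x_j$, and take $r_j\le1/10$ maximal with this property. By the hypothesis, $r_j\to0$.

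The maps $u_j(x_j+r_j\,\cdot)$ converge to a reduced minimizer for a wedge whose edge contains $0$. It satisfies $\Theta(0,1)\ge\theta$, and $\Theta(0,r)\le\theta$ for $r>1$. By monotonicity its blow-down has density exactly $\theta$, a contradiction.

(2) We first show that, for large $j$, $\Theta(x,r)<19/4$ for all $x\in\partial\Omega\cap B_{2/5}$ and $r\le1/10$. Otherwise the same procedure gives a reduced minimizer with $0\in\partial\Omega_*$, such that $\Theta(0,1)\ge19/4\ge\Theta(0,r)$ for $r>1$. If $\Omega_*$ is a half-space, the blow-down has density $19/4$. This is excluded by Proposition \ref{cones}. If $\Omega_*$ is a wedge, then $\Theta\le1$ on its edge, by (1) and Lemma \ref{compact}. So $\Theta(0,1)\le4$ by \eqref{four}, again a contradiction.

Now let $x\in\Omega\cap B_{1/3}$ and $d=\min\{\dist(x,\partial\Omega),1/20\}$. By the previous step, or by the hypothesis if $d=1/20$, we have $\Theta(x,d)\le19$. In $B_d(x)$ we have $\ell\le\mu\le(1+1/W_j)\ell$. By the monotonicity formula for $\mu$, the density of $\ell$ at $x$ is less than $20<M$.
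\end{proof}

\begin{lemma}\label{actual}
Let $u_j$ be as in Theorem \ref{precise}, with $W_j\to\infty$. Then $u_j\to u^0$ in measure, and Proposition \ref{unif} applies. For large $j$ the labels $\infty_0,\infty_1$ do not occur in $B_{1/4}$.
\end{lemma}

\begin{proof}
We evaluate all measures on $\overline B_1$. We have $W_jf_{u_j}+\ell_{u_j}\le W_jf_{u^0}+\pi+o(1)$, while $f_{u_j}\ge f_{u^0}$ by Theorem B. Thus $f_{u_j}\to f_{u^0}$ and $\ell_{u_j}\le\pi+o(1)$. By Lemma \ref{lsc}, any limit $u$ satisfies $f_u\le f_{u^0}$ and $\ell_u\le\pi$.

Hence $\tau(u)$ is a minimizer in $\R^3$, and it equals $\tau(u^0)$ by Lemma \ref{Y}. By vertical projection $|Ds(u)|\ge\pi$, with equality only if $s(u)=s(u^0)$. No mass is left for other jumps of the label, so $u=u^0$. The convergence of $\ell_{u_j}$ in $B_1$ follows from Lemma \ref{compact}.

Let $Z=\{u_j\in\{\infty_0,\infty_1\}\}$ and $m(t)=|Z\cap B_t|$. By Proposition \ref{unif}(2), the set $\partial^*Z\cap\Omega\cap B_{1/3}$ has zero area. So \eqref{tr} gives $m^{2/3}\le Cm'$ on $(0,1/3)$. Since $m(1/3)\to0$, we get $m(1/4)=0$ for large $j$.
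\end{proof}

\section{Non-existence of almost planar conical minimizers}\label{s:cones}

\begin{proposition}\label{nocone}
There is no sequence of conical minimizers $v_j$, with $W_j\to\infty$ and with all labels in $\N$, such that $\tau(v_j)$ converges to a $Y$-partition and $\ell_{v_j}$ converges to the area measure of a plane $\Pi$.
\end{proposition}

We argue by contradiction. Throughout the section $v=v_j$ with $j$ large, and we pass to subsequences freely. We work on $\Sp$, and use the same symbol for a cone and for its link. The link of $\mu_v$ is a stationary $1$-varifold in $\Sp$. The components of the complement of its support are called \emph{chambers}.

\subsection{Structure of the link}

We need the following form of Tietze's convexity criterion.

\begin{lemma}\label{tietze}
Let $G\subsetneq\Sp$ be open and connected. Suppose that there are no $y\in\partial G$ and closed round disc $D$ of radius less than $\pi/2$, with $y\in\partial D$, such that $\Sp\setminus G\subset D$ near $y$. Then $G$ is convex.
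\end{lemma}

\begin{proof}
Fix $x\in G$. Suppose that the shortest arc $[x,z]$ is not contained in $G$ for some $z\in G\setminus\{-x\}$. By connectedness we may choose $z$ so that, in addition, the arcs $[x,z']$ lie in $G$ for all $z'$ near $z$ on one side. Take a slightly curved circular arc in $G$ which bulges to this side, and whose ends lie near $x$ and $z$ on the other side. Flatten it, keeping the ends fixed. It touches $\partial G$ before it becomes geodesic. The first contact gives $y$ and $D$.
\end{proof}

By the maximum principle for stationary varifolds, \emph{all chambers are convex}.

\begin{lemma}\label{structure}
For large $j$ the following hold.
\begin{enumerate}
\item In $\Omega$, the measure $\ell_v$ is carried by disjoint geodesic arcs with integer multiplicities. We call them \emph{chords}. In $\Sp\setminus\overline\Omega$ it is carried by disjoint geodesic arcs of multiplicity one, called \emph{outer arcs}. Arcs of both kinds end only on $\partial\Omega$.
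\item $\Omega_a$ and $\Omega_b$ are convex. Their closures meet in a geodesic arc with endpoints $P^+,P^-$.
\item The \emph{walls} $\Gamma_a=\partial\Omega_a\setminus\overline{\Omega_b}$ and $\Gamma_b=\partial\Omega_b\setminus\overline{\Omega_a}$ are open curves from $P^+$ to $P^-$ with total geodesic curvature $o(1)$. The three angles at each of $P^\pm$ tend to $2\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\Omega$ use Proposition \ref{unif}(2) and Lemma \ref{levels}. Outside $\overline\Omega$ the energy is $W\Per(\Omega_a)+\Per(\{s=0\})$, and the two sets can be varied independently. So both minimize perimeter there.

(2) We apply Lemma \ref{tietze} to a component of $\Omega_a$. Suppose that $y$ and $D$ exist. Enlarging $D$, we may assume that near $y$ the complement of $\Omega_a$ meets $\partial D$ only at $y$. By the proof of (1), $y\in\overline\Omega$. By Lemma \ref{compact}(1), the volume fraction of $\Omega_a$ in balls centred at triple points tends to $1/3$ uniformly. Hence $y$ is not a triple point, and only the types $o,a$ occur near $y$.

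The cone over $D$ has strictly mean convex boundary. Push this boundary slightly inwards in a small neighbourhood of $y$ in $\R^3$. We get a set $G'$ which is still strictly mean convex there. Locally, $\Omega\setminus G'$ is compactly contained and has positive measure. The field $\xi=\nabla\dist(\cdot,G')$ has positive divergence on it, and for $E\subset\Omega$ the divergence theorem gives
\[
\Per(E\cap G')\le\Per(E)-\int_{E\setminus G'}\operatorname{div}\xi .
\]
Replace $v$ by $a_{s(v)}$ on $\Omega\setminus G'$. Then $f$ decreases strictly and $\ell$ does not increase. Neither does
\[
|De(v)|=\sum_{k\ge0}\big(e(k)-e(k+1)\big)\Per(\{v\in\{0,\dots,k\}\}).
\]
This contradicts minimality. So each component of $\Omega_a$ is convex.

Apply \eqref{tr} to the cone over a component, intersected with $B_1$. With the isoperimetric inequality, this shows that the component has area at least $c$. By Hausdorff convergence, one component contains all of $\Omega_a$ except for area $o(1)$. Hence there is only one. The same holds for $\Omega_b$. Two disjoint convex sets with a common piece of boundary meet along a geodesic arc.

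(3) The points $P^\pm$ are triple points. Apply Lemma \ref{compact}(1) at $P^\pm$, at scales so small that $\Omega_a$ and $\Omega_b$ are close to their tangent sectors. This gives the limit of the angles. The area of $\Omega_a$ tends to $4\pi/3$, and its exterior angles at $P^\pm$ tend to $\pi/3$. By Gauss--Bonnet, the remaining curvature of its boundary, which is non-negative, tends to zero. The same holds for $\Omega_b$.
\end{proof}

Thus the walls are $C^1$-close to two meridians, at every scale. We record a consequence.

\begin{lemma}\label{straight}
If a point of a wall has a neighbourhood which meets no chord, then near that point the wall is geodesic and no outer arc ends on it.
\end{lemma}

\begin{proof}
Locally the wall separates a convex chamber from the convex set $\Omega_a$ or $\Omega_b$, so it is geodesic. The measure $\mu_v-\ell_v$ is then a constant multiple of its length measure. Hence $\ell_v$ is stationary there. It is supported on one side of the wall, so by the maximum principle it contains no arc which ends on the wall transversally.
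\end{proof}

\subsection{Cylindrical cones}

\begin{lemma}\label{book}
For large $j$, no chamber has two antipodal points in its closure.
\end{lemma}

\begin{proof}
Such a chamber is a lune. Let $\phi$ be the longitude about its axis and $e_\phi=\partial_\phi/|\partial_\phi|$. Choose a smooth periodic function $h$ with $h'>0$ outside the lune. Stationarity, tested with the Lipschitz field $h(\phi)\partial_\phi$, gives $\int h'(\phi)(\mathbf t\cdot e_\phi)^2\,d\mu_v=0$, where $\mathbf t$ is the unit tangent. So the link consists of meridians, and $v$ is invariant along the axis.

We return to $\R^3$. The set $\Omega$ is a wedge of opening close to $2\pi/3$. Since $\ell_v$ has integer multiplicities, it is carried by two almost opposite half-planes of multiplicity one. At most one of them lies in $\overline\Omega$. So the labels of $v$ are some $n\in\N$ and possibly $n+1$. Let $S=\{s(v)=s(n)\}$.

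The unit vectors $\zeta$ orthogonal to the axis with $\Omega\subset\{x\cdot\zeta>0\}$ fill an arc of length about $\pi/3$. Choose one for which the two half-planes lie strictly on opposite sides of $\zeta^\perp$. In $\{x\cdot\zeta>0\}$ we then have $S=\{x\cdot\nu>0\}$, where the unit vector $\nu$ is orthogonal to the axis and not parallel to $\zeta$.

Let $R_t$ be the rotation by the angle $t$ about $\zeta$, and let $\nu_1,\nu_2$ be the inner normals of $\Omega$. The set $\Omega\cap R_tS$ is the convex cone with inner normals $\nu_1,\nu_2,R_t\nu$. Its link has perimeter $2\pi$ minus the area of the polar triangle, whose vertices are these three vectors. The area is zero at $t=0$. For small $t\ge0$ it is at least
\[
\tfrac12|\det(\nu_1,\nu_2,R_t\nu)|\ge\gamma t,\qquad\text{with }\gamma>0 .
\]

Take $0\le\chi\in C_c^\infty(0,1)$, not identically zero, and put $S^t=\{R_{t\chi(|x|)}x:x\in S\}$. Consider the competitor which has the types of $v$, has parity $s(n)$ exactly on $S^t$, and uses the labels $n,n+1$. Its energy in $B_1$ is
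\[
Wf_v+e(n+1)\Per(\Omega)+\Per(S^t)+\big(e(n)-e(n+1)\big)\Per(\Omega\cap S^t),
\]
and for $t=0$ it is $v$. The normal of $\partial S^t$ has radial component $O(t)$. On each sphere $S^t$ is a rotated copy of $S$. The coarea formula therefore gives, in $B_1$,
\[
\Per(S^t)\le\Per(S)+O(t^2),\qquad
\Per(\Omega\cap S^t)\le\Per(\Omega\cap S)-\gamma t\int_0^1r\chi(r)\,dr+O(t^2).
\]
Since $e(n)>e(n+1)$, this contradicts minimality for small $t>0$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{nocone}}

By Lemma \ref{book}, every geodesic arc in the boundary of a chamber is shorter than $\pi$. This applies to chords. Since $\Omega_a$ and $\Omega_b$ are convex, a chord cannot have both ends in $\overline{\Omega_a}$, nor both in $\overline{\Omega_b}$. Thus \emph{every chord joins $\Gamma_a$ to $\Gamma_b$}. There is at least one chord. Otherwise, by Lemma \ref{straight}, the walls would be two distinct geodesic arcs shorter than $\pi$ with the same endpoints.

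The plane $\Pi$ cannot contain the limits of both walls. By symmetry we assume that it does not contain the limit of $\Gamma_b$.

\smallskip\noindent
\emph{Step 1. Let $q\in\Gamma_b$ be an endpoint of a chord. Near $q$ the measure $\ell_v$ consists of one chord of multiplicity one and one outer arc, both ending at $q$. Their angles with $\Gamma_b$ are bounded away from $0$ and $\pi$.}

Take any sequence $q=q_j$ of such points, and let $\rho=\dist(q,\{P^+,P^-\})$. If $\rho\not\to0$, the limit of $q$ lies on $\Pi$, which crosses the limit wall transversally there. If $\rho\to0$, rescale by $\rho$ about the nearer of $P^\pm$. By Lemma \ref{compact} and Proposition \ref{unif}(1), we get a reduced minimizer for the wedge which is invariant along the edge and has $\Theta\le1$ on it. Its energy does not vanish near the limit of $q$, because the chord from $q$ has length at least $c\rho$. By Lemma \ref{cyl}, its cross-section is a straight line through the limit of $q$.

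This line is transversal to the wall. If it were not, it would contain the ray opposite to the wall, which bisects the sector of type $a$. Then $v$ would have an outer arc which starts at distance about $\rho$ from the pole, almost along the middle meridian of $\Omega_a$. By Lemma \ref{structure}(3) this arc meets no wall until it is close to the other pole. So $\Pi$ would contain that meridian, and hence the limit of $\Gamma_b$, contrary to our choice.

In both cases, at scale $\rho$ near $q$, the measure $\ell_v$ converges to one transversal geodesic of multiplicity one. Every chord which passes near $q$ has length at least $c\rho$. So there is exactly one such chord, and it has multiplicity one. By Lemma \ref{straight}, $q$ is the only nearby point where an outer arc can end. One outer arc must end there, since it converges to the other half of the limit geodesic. A second outer arc, or a piece of wall charged by $\ell_v$, would have length at least $c\rho$ and would give too much mass. This proves Step 1.

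\smallskip\noindent
\emph{Step 2. There is exactly one chord.}

Suppose first that $\Pi$ misses the limit poles. By Lemma \ref{elim}, $\ell_v$ vanishes in fixed neighbourhoods of them. All the points $q$ then converge to the single point where $\Pi$ crosses the limit wall, and Step 1 shows that there is only one.

Suppose now that $\Pi$ contains the poles. Then every $q$ is close to a pole. Let $H$ be the open hemisphere which is bounded by the great circle of the limit of $\Gamma_b$ and is disjoint from the limit of $\Omega$. By Step 1 the outer arc from $q$ enters $H$ at a definite angle. By Lemma \ref{structure}(3) it follows a meridian of $H$ until it is close to the other pole. That meridian must be $\Pi\cap H$, which has multiplicity one. So all the points $q$ are endpoints of the same outer arc.

Suppose that there are two such points. By Lemma \ref{straight} the wall between them is a geodesic, and it is shorter than $\pi$. The outer arc joins the same two points, so it lies on the same great circle. This contradicts transversality.

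\smallskip\noindent
\emph{Step 3. The contradiction.}

Let the chord join $p\in\Gamma_a$ to $q\in\Gamma_b$. By Lemma \ref{straight}, the outer arc from $q$ can end only at $p$, $P^+$ or $P^-$. The arcs $qP^\pm$ of the wall are geodesics shorter than $\pi$, and the outer arc is transversal to them. So it ends at $p$. Since $p$ and $q$ are not antipodal, the chord and the outer arc lie on one great circle. They leave $q$ in opposite directions $\mathbf t$ and $-\mathbf t$.

The two chambers in $\Omega$ have labels $n$ and $n+1$. Let $\mathbf t_n,\mathbf t_{n+1}$ be the unit directions of the adjacent pieces of wall at $q$, and let $\delta=e(n)-e(n+1)>0$. The balance of forces at $q$ reads
\[
(1+\delta)\mathbf t-\mathbf t+\big(W+e(n+1)\big)\mathbf t_{n+1}+\big(W+e(n+1)+\delta\big)\mathbf t_n=0 .
\]
Hence $|\delta\mathbf t+(W+e(n+1))\mathbf t_{n+1}|=\delta+W+e(n+1)$. This forces $\mathbf t=\mathbf t_{n+1}$, contrary to Step 1. \qed

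\section{Conclusion of the proof of the non-uniqueness}\label{s:end}

\begin{proof}[Proof of Theorem \ref{precise}]
Existence is in Lemma \ref{lsc}. Suppose that the theorem fails for minimizers $u_j$ with $W_j\to\infty$. Let $T_j$ be the set of triple points of $u_j$ in $\overline B_{1/5}$. At every $x\in T_j$, Lemma \ref{unique} gives a conical minimizer $v_{j,x}$. By Lemma \ref{trace} the origin is a triple point of it. By Lemma \ref{actual} and Proposition \ref{unif}(1), its labels are in $\N$ and it satisfies $\Theta(0,1)\le1+o(1)$, uniformly in $x$.

\smallskip\noindent
\emph{Step 1. For large $j$ and all $x\in T_j$, the cone $v_{j,x}$ has triple points on $\Sp$, and it is quiet at all of them with one and the same parity $\pi_j(x)$.}

Take any sequence $x_j\in T_j$. By Lemma \ref{compact}, a subsequence of $v_{j,x_j}$ converges to a conical reduced minimizer for the wedge, with density at most one. Triple points on $\Sp$ exist, and they converge to the two poles. By Proposition \ref{nocone} the limit is not planar. By Proposition \ref{cones}(3), its energy vanishes near the poles, and its parity is the same near both. Lemma \ref{elim} now gives the claim.

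\smallskip\noindent
\emph{Step 2. The function $\pi_j$ is continuous on $T_j$.}

Fix a large $j$. Let $x_k\to x$ in $T_j$, with $r_k=|x_k-x|>0$. By Lemma \ref{trace}, $(x_k-x)/r_k$ subconverges to a triple point $y$ of $v_{j,x}$. At $y$ this cone is quiet with parity $\pi_j(x)$. By Lemmas \ref{unique} and \ref{elim}, $u_j$ is quiet at $x_k$ with that parity for large $k$. Hence $\pi_j(x_k)=\pi_j(x)$.

\smallskip\noindent
\emph{Step 3. The degree argument.}

By Lemmas \ref{actual} and \ref{elim}, the points of $T_j\cap\partial B_{1/5}$ are close to $(0,0,\pm1/5)$. There $u_j$ is quiet, with parity $0$ at the top and $1$ at the bottom. By the Tietze extension theorem there is a continuous function $h$ on $\overline B_{1/5}$ which equals $1-2\pi_j$ on $T_j$ and has the sign of $x_3$ on $\partial B_{1/5}$.

Let $g_j$ be the map \eqref{g}. Its zero set in $\overline B_{1/5}$ is $T_j$, so $(g_j,h):\overline B_{1/5}\to\R^3$ has no zero. On the other hand, $g_j$ converges uniformly to the corresponding map $g^0$ of $u^0$. The map $g^0$ depends only on $(x_1,x_2)$, vanishes only on the axis, and has degree $\pm1$ around it. For large $j$, the linear homotopy from $(g_j,h)$ to $(g^0,x_3)$ does not vanish on $\partial B_{1/5}$. Hence $(g_j,h)$ has degree $\pm1$, a contradiction.
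\end{proof}

\appendix
\section{Liouville-type theorems}

We collect here the classification results used above. The first is a standard consequence of Theorem B. The other two concern the reduced problem, and do not depend on Proposition \ref{unif}.

\begin{lemma}\label{Y}
A minimizer in $\R^3$ for three fluids with equal tensions is constant, a pair of half-spaces or a $Y$-partition.
\end{lemma}

\begin{proof}
A blow-down is one of these, by Theorem B. In the first two cases the claim follows from the monotonicity formula. In the third case the degree of the map \eqref{g} on a large circle shows that there is a triple point. The density there is $3/2$, which equals the density at infinity. So the minimizer is conical.
\end{proof}

\begin{proposition}\label{cones}
Let $w$ be a conical reduced minimizer, with $0$ on the boundary of the half-space or on the edge of the wedge. Let $\theta=\Theta(0,1)$ be its density.
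\begin{enumerate}
\item For the half-space, if $\theta\le5$ then $2\theta$ is an integer.
\item For the wedge, the possible values $\theta\le2$ form a set of measure zero.
\item For the wedge, let $\theta\le1$. Then either $w$ is planar, or $\ell_w$ vanishes near the two poles (the points of the edge on $\Sp$) and the parity is the same near both.
\end{enumerate}
\end{proposition}

\begin{proof}
By monotonicity and \eqref{four}, $\Theta\le32<M$ at all points of $\Omega_*$. So the labels lie in one interval of $I$, and the proof of Lemma \ref{levels} applies. The link of $\ell_w$ has total length $2\pi\theta$. It consists of disjoint chords in $\Omega_*$ with integer multiplicities, disjoint outer arcs, and a part in $\partial\Omega_*$. Here a \emph{wall} is the boundary circle of the half-space, or one of the two open meridians bounding the wedge. Near a point of a wall there are finitely many arcs, since their lengths are bounded below.

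We shall use the following remark. No modification of the link in a disc of small radius $t$ can save length $ct$. Indeed, we could perform it for $1<|x|<2$, at an extra cost $O(t^2)$ on the two spheres.

\smallskip\noindent
\emph{Walls.} Suppose that an interval of a wall is charged by $\ell_w$, and ends at an endpoint of an arc. Suppose first that a chord ends there. Consider the sector between the interval and the first chord, whose angle is less than $\pi$. In a small triangle at its tip, move the label one unit towards the label across the chord. This saves two sides of the triangle and costs the third. If only an outer arc ends there, change the parity in the corresponding outer triangle. Both modifications contradict the remark.

Therefore a wall is either uncharged, or entirely charged with no arc ending on it. In the first case the total multiplicity of the arcs ending at any of its points is even, by parity. Inner variations tangent to the wall show that the tangential components of their unit directions sum to zero, when counted with multiplicity.

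\smallskip\noindent
(1) Every arc has length $\pi$, and the wall has length $2\pi$.

\smallskip\noindent
(2) An arc is either a meridian or a \emph{cross arc}, which joins points $p,q$ of different walls. A cross arc has length $d(p,q)$ if it is a chord, and $2\pi-d(p,q)$ if it is an outer arc. Here $d(p,q)\in(0,\pi)$ is the spherical distance.

There are finitely many cross arcs. Indeed, a chord with both ends near the same pole pulls both ends towards that pole, because the wedge is obtuse. By the balance of tangential components, every endpoint very near a pole belongs to some arc whose length is bounded below. There are finitely many such arcs, so there are finitely many endpoints.

The total length of the cross arcs is a smooth function of the positions of their endpoints on the walls. The balance condition says that we are at a critical point of this function. There are countably many combinatorial types, and the meridians contribute a multiple of $\pi$. Sard's theorem gives (2).

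\smallskip\noindent
(3) The total length is at most $2\pi$. Suppose that there is an outer cross arc from $p$ to $q$. All endpoints have even total multiplicity, so the other cross arcs contain a path from $p$ to $q$. This path has length at most $d(p,q)$, so it is the chord $pq$. Hence $w$ is planar.

Suppose next that there is no outer cross arc and no meridian, where a charged wall counts as a meridian. Then the parity is constant outside $\Omega_*$, and $\ell_w$ vanishes near the poles. This is the second alternative.

Finally suppose that there are meridians. Their total multiplicity is even, by parity along a small parallel. So it equals two, and the link contains nothing else. If the labels of $w$ lie in a pair of consecutive labels, every modification of $s$ is admissible and has energy $|Ds|$. Then $s$ minimizes perimeter, and $w$ is planar.

Otherwise both meridians lie in $\Omega_*$, and the labels next to the two walls differ by two. The meridians make angles $\beta_1\le\beta_2$ with one of the walls, where $\beta_1+\beta_2\le2\pi/3$. Let $x_1,x_2$ be their points at distance $t$ from a pole $P$. Let $y$ be the point of that wall at distance $\kappa t$ from $P$. Replace the arcs $Px_i$ by $yx_i$. The new label along $Py$ has the same parity as the old one, so this piece of wall costs nothing. For small fixed $\kappa$ we save about $\kappa t(\cos\beta_1+\cos\beta_2)>0$, contrary to the remark.
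\end{proof}

\begin{lemma}\label{cyl}
Let $w$ be a reduced minimizer for the wedge, invariant along the edge, with $\Theta\le1$ at the points of the edge. Then $\ell_w=0$ or $w$ is planar.
\end{lemma}

\begin{proof}
The cross-section minimizes the corresponding length functional in $\R^2$, as one sees by testing on long cylinders. By Proposition \ref{cones}(3), a blow-down of $w$ has zero energy or is planar. In the first case $\ell_w=0$ by monotonicity.

In the second case the blow-down of the cross-section is a line through the vertex. Both parities occur outside the wedge in this blow-down. By the coarea formula there are arbitrarily large circles which meet $\ell_w$ with total multiplicity at most two, and on which the parity jumps outside $\overline{\Omega_*}$. On such a circle the parity jumps exactly twice, and at most two consecutive labels occur. So the segment joining the two jump points is an admissible competitor. Since $\ell_w\ge|Ds|$, the measure $\ell_w$ coincides in the disc with the length measure of this segment. The discs exhaust the plane, so $w$ is planar.
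\end{proof}

\end{document}
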